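# The transverse invariant and isotopy of complex curves in the four-ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the smooth isotopy class of a complex curve in the four-ball, together with the transverse isotopy class of its boundary, does not determine the curve up to isotopy through complex curves or symplectic surfaces. We find arbitrarily large families of such curves bounded by hyperbolic knots, and an infinite family bounded by a link. For knots, the obstruction comes from the behaviour of the transverse invariant under contact $(+1)$-surgery and under the mapping class group.

## 1. Introduction

Suppose that $C$ is a nonsingular complex curve in the unit ball $B^4\subset\mathbb C^2$, meeting $S^3$ transversally. Then $\partial C$ is a transverse link for the standard contact structure $\xi=\ker\alpha$. An isotopy through such curves preserves the smooth isotopy class of $C$ and the transverse isotopy class of $\partial C$. The following relative form of the symplectic isotopy problem asks whether there is any further obstruction. (We quote it from memory from the problem list [K3].)

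**Question.** *Does some transverse link bound two complex curves in $B^4$ which are isotopic through smooth surfaces, but not through complex curves?*

A complex curve is determined by its boundary, so the boundary must be allowed to move, and "bounds" is meant up to transverse isotopy.

Several constructions give different curves with the same transverse boundary [CGHS, BVHM, Ha], but those curves are distinguished by smooth topology. The twist knots of Ozsváth and Stipsicz [OSt] bound smoothly isotopic curves, but their boundaries are not transversely isotopic. Smoothly isotopic Lagrangian fillings can fail to be Hamiltonian isotopic relative to the boundary [EHK, CG], and an analogous question for Stein fillings was recently answered by Iida [Ii]. We know of no earlier answer to the Question itself.

We obstruct a weaker relation than isotopy through complex curves. A *t-isotopy* is an isotopy through properly embedded, oriented, smooth surfaces whose boundaries are all positively transverse. Isotopies through complex curves, or through symplectic surfaces with transverse boundary, are t-isotopies.

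**Theorem 1.1.** *For every prime $N$ there is a transverse knot in $(S^3,\xi)$, of hyperbolic knot type, which bounds $N$ complex curves of genus $N$ that are smoothly isotopic but pairwise not t-isotopic. In particular, no two of them are isotopic through complex curves or through symplectic surfaces.*

For links the family can be infinite.

**Theorem 1.2.** *There is a transverse link in $(S^3,\xi)$ which bounds infinitely many complex curves, each a union of six annuli, that are smoothly isotopic but pairwise not t-isotopic.*

The proof of Theorem 1.1 rests on the main idea of [OSt]. A Legendrian Whitehead double forgets the rotation number of its companion. After surgery on an auxiliary unknot, that number reappears as a $\mathrm{Spin}^c$ structure. Naturality under contact $(+1)$-surgery and the exact triangle then carry the distinction back to $S^3$, where one divides by the mapping class group.

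We apply this to a knot with a symmetry of order $N$. The sign of one zigzag prevents the symmetry from being realized by transverse isotopy, and the choice of one slice disk prevents it from extending over the surface. Rotating the disk relative to the zigzag gives the $N$ curves. To control the other symmetries we make the knot hyperbolic by a concordance, in the spirit of Akbulut and Ruberman [AR]. Theorem 1.2 replaces the rotation by a torus twist, and its proof needs no Floer homology.

**Remark 1.3.** Our smooth isotopies move the boundary. We do not decide whether symplectic surfaces that are smoothly isotopic *relative to the boundary* must be symplectically isotopic. Nor do we obtain examples among disks, or an infinite family bounded by a knot.

The paper is organized as follows. Section 2 collects the results we use, and Section 3 constructs the knots and surfaces. In Section 4 we study the effect of a zigzag on the Legendrian invariant. Theorem 1.1 is proved in Section 5, and Theorem 1.2 in Section 6.

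## 2. Preliminaries

### 2.1 Surfaces in the four-ball

Symplectic surfaces are assumed to have positively transverse boundary. The following theorem lets us work with them in place of complex curves.

**Theorem 2.1** (Boileau–Orevkov [BO], Rudolph [Ru]). *Every symplectic surface in $B^4$ is t-isotopic to a piece of a nonsingular algebraic curve.*

This is often quoted as a smooth statement, but the proofs move the boundary only by transverse isotopies. In [BO] the boundary is transversely isotoped to a closed braid, and the surface is identified with a positively braided surface. In [Ru] such a surface is realized by an algebraic curve bounding the same closed braid.

Suppose that $S$ and $S'$ are t-isotopic and have the same boundary. Extend the motion of the boundary to a contact isotopy of $S^3$, and then to an isotopy of $B^4$ following the surfaces. This proves:

**Lemma 2.2.** *There is an orientation-preserving diffeomorphism of $B^4$ which takes $S$ to $S'$ and restricts to a contactomorphism of $S^3$.* ∎

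For a knot $K$, let $\mathcal A(K)$ be the rational Alexander module. Define $\mathcal A(S)$ in the same way from the exterior of a connected surface $S$. If $\partial S=K$, put
$$P(S)=\ker\big(\mathcal A(K)\to\mathcal A(S)\big).$$

**Lemma 2.3.** *Let $C$ be a ribbon concordance from $K_-$ to $K_+$, and let $S,S'$ be connected surfaces bounded by $K_-$. If $P(S)\ne P(S')$, then $P(S\cup C)\neq P(S'\cup C)$.*

*Proof.* The exterior of $C$ is built from that of $K_-$ with equally many 1- and 2-handles. The boundary matrix over $\mathbb Q[t^{\pm1}]$ is invertible at $t=1$, so it is injective. Hence $i\colon\mathcal A(K_-)\to\mathcal A(C)$ is injective.

Seen from the other end there are only 2- and 3-handles, so $q\colon\mathcal A(K_+)\to\mathcal A(C)$ is surjective. By Mayer–Vietoris, $P(S\cup C)=q^{-1}(i(P(S)))$, and this determines $P(S)$. ∎

### 2.2 Lagrangian cobordisms

A Lagrangian cobordism in $\mathbb R\times S^3=\mathbb C^2\setminus0$ is *decomposable* if it is composed of Legendrian isotopies, births of standard unknots, and surgeries along Legendrian arcs [EHK, DR]. Each piece can be made cylindrical outside an arbitrarily small neighbourhood of the move. Smoothly, surgery along an arc is a band move, and stabilizing the arc adds a full twist to the band.

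A small perturbation turns an oriented Lagrangian filling of $\Lambda$ into a symplectic surface bounded by the positive transverse push-off of $\Lambda$ [CGHS].

We use two standard examples.

**(W)** The Legendrian Whitehead pattern $E\subset J^1S^1$ consists of two oppositely oriented copies of the zero section joined by a positive clasp. It has $tb=1$ and $rot=0$, and it bounds a genus one surface in the solid torus. It has a decomposable genus one filling in $\mathbb R\times J^1S^1$ [BST]. If a 2-handle is attached to the solid torus along the contact-framed longitude, then $E$ is unknotted in the resulting ball.

**(J)** The knot $m(9_{46})$ has a Legendrian representative $J$, with $tb=-1$ and $rot=0$, whose two standard ribbon disks $D,D'$ are decomposable Lagrangian fillings [Ek]. The kernels $P(D)$ and $P(D')$ are the two summands of
$$\mathcal A(J)\cong\mathbb Q[t^{\pm1}]/(t-2)\oplus\mathbb Q[t^{\pm1}]/(2t-1),$$
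see [MP]. In particular they are different.

### 2.3 The Legendrian invariant

We use $\mathbb Z/2$ coefficients. By [JTZ], $\widehat{HFK}(-Y,L)$ is a well-defined vector space once a basepoint on $L$ is fixed, and diffeomorphisms preserving these data act on it. For an oriented, null-homologous Legendrian knot $L\subset(Y,\zeta)$, let $\widehat{\mathfrak L}(\zeta,L)\in\widehat{HFK}(-Y,L)$ be the invariant of [LOSS]. It is natural under contactomorphisms and unchanged by negative stabilization.

**Theorem 2.4.**

(a) [LOSS], [OSt, Theorem 1.6] *The class $\widehat{\mathfrak L}(\zeta,L)$ lies in the summand of the $\mathrm{Spin}^c$ structure of $\zeta$, in Alexander grading $\frac12(tb-rot+1)$. It is the reduction of a class in $HFK^-$, which is nonzero if $\zeta$ is Stein fillable.*

(b) [OSt, Theorem 1.1] *Let $(Y',\zeta')$ be obtained by contact $(+1)$-surgery on a knot having linking number zero with $L$. The surgery map $\widehat{HFK}(-Y,L)\to\widehat{HFK}(-Y',L)$ sends $\widehat{\mathfrak L}(\zeta,L)$ to $\widehat{\mathfrak L}(\zeta',L)$.*

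(c) [GJ] *A decomposable Lagrangian concordance from $L_-$ to $L_+$ in $\mathbb R\times S^3$, decorated by two parallel arcs, induces a map $\widehat{HFK}(-S^3,L_+)\to\widehat{HFK}(-S^3,L_-)$. This map sends the invariant of $L_+$ to that of $L_-$.*

Part (c) is proved in [GJ] for regular concordances, which include decomposable ones [CET]. The maps in (b) and (c) depend only on the underlying smooth data [Ju]. The map in (b) belongs to the surgery exact triangle, whose maps preserve the Alexander grading [OSz, Theorem 8.2].

Let $G(L)$ be the mapping class group of $(S^3,L)$, with both orientations preserved. The based mapping class group maps onto $G(L)$, with kernel generated by the class $\sigma$ that slides the basepoint once around $L$. Hence $G(L)$ acts on the $\sigma$-fixed subspace of $\widehat{HFK}(-S^3,L)$. Sliding along a Legendrian knot can be done by a contact isotopy, so Legendrian invariants lie in this subspace.

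Let $T$ be the positive transverse push-off of $L$, and identify $(S^3,T)$ with $(S^3,L)$ by the push-off isotopy. The next statement is the mechanism behind [OSt, Theorem 2.4].

**Lemma 2.5.** *The element of $G(L)$ represented by a contactomorphism preserving $T$ fixes $\widehat{\mathfrak L}(\xi,L)$.*

*Proof.* The contactomorphism takes a Legendrian approximation of $T$ to another one. After negative stabilizations, the two are Legendrian isotopic in a neighbourhood of $T$ [EFM]. ∎

### 2.4 Hyperbolic manifolds

Following Myers, a compact orientable 3-manifold is *excellent* if it is Haken, is not a ball, and is boundary-irreducible, anannular and atoroidal. By Thurston, an excellent manifold bounded by tori has a finite-volume hyperbolic interior.

**Theorem 2.6** (Myers [My]).

(a) *In a compact, connected, orientable 3-manifold with no spheres in its boundary, every knot or proper arc is homotopic, relative to its endpoints, to one with excellent exterior.*

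(b) *Suppose that cutting $M$ along a properly embedded two-sided surface of negative Euler characteristic gives an excellent manifold $M'$. If the two copies of the surface and the rest of $\partial M'$ are incompressible in $M'$, then $M$ is excellent.*

If $K\subset S^3$ is hyperbolic, then $G(K)$ is a finite cyclic group. This follows from Mostow rigidity and the Smith conjecture; see [KS].

## 3. The construction

Fix a prime $N$, and read indices modulo $N$. The map
$$g(z,w)=(e^{2\pi i/N}z,\;e^{-2\pi i/N}w)$$
preserves $\alpha$ and acts freely on $S^3$. Let $Q$ be the quotient. The plane $\{w=\bar z\}$ is Lagrangian and $g$-invariant, and it meets $S^3$ in a standard Legendrian unknot $O$.

Choose two small disjoint Darboux balls in $Q$, away from the image of $O$. Denote their lifts by $B_i$ and $B_i'$, numbered so that $g$ raises the index by one. Unless stated otherwise, all choices below are made in $Q$ and lifted.

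### 3.1 The contact structures

Let $U_i\subset B_i$ be a negatively stabilized standard unknot, so that $tb=-2$ and $rot=-1$. Enclose its zigzag in a ball $Z_i\subset B_i$ which meets $U_i$ in an unknotted arc.

A positive and a negative zigzag are isotopic as framed arcs relative to their ends. By the Legendrian neighbourhood theorem and isotopy extension, there is therefore a diffeomorphism $\varphi_0$ of $S^3$ with the following properties:

- it is isotopic to the identity through diffeomorphisms supported in $Z_0$;
- it replaces the zigzag of $U_0$ by a positive one;
- it satisfies $\varphi_0^*\alpha=\alpha$ on a neighbourhood $\nu_0\subset B_0$ of $U_0$.

Put $\nu_j=g^j\nu_0$, $\varphi_j=g^j\varphi_0g^{-j}$ and $\zeta_j=\varphi_j^*\xi$. Each $\zeta_j$ is a standard contact structure on $S^3$, and
$$g_*\zeta_j=\zeta_{j+1}. \tag{3.1}$$
All the forms $\varphi_j^*\alpha$ agree with $\alpha$ on
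$$\mathcal N=\Big(S^3\setminus\bigcup Z_i\Big)\cup\bigcup\nu_i .$$
Thus a Legendrian knot in $\mathcal N$ is Legendrian for every $\zeta_j$, with the same contact framing. Likewise, a decomposable cobordism whose moves take place in $\mathcal N$ is decomposable for every $\zeta_j$.

Take a thin standard neighbourhood $V_i\subset\nu_i$ of $U_i$. Let $E_i\subset V_i$ be the Whitehead double, with its clasp outside $Z_i$. Let $U_i'\subset\nu_i\setminus V_i$ be a Legendrian push-off of $U_i$. With respect to $\zeta_j$ we have
$$tb(U_i')=-2,\qquad rot(U_i')=\begin{cases}+1& i=j,\\-1&i\neq j.\end{cases} \tag{3.2}$$

### 3.2 The knots

Join each $E_i$ to $O$ by a Legendrian arc which crosses $\partial B_i$ once and avoids $Z_i$, $U'_i$ and the other balls. Surgery along these arcs gives the $g$-invariant connected sum
$$K_1=O\#E_0\#\cdots\#E_{N-1},$$
with $tb=2N-1$ and $rot=0$. By (W), it has a $g$-invariant Lagrangian filling $F$ of genus $N$. This filling consists of the flat disk bounded by $O$, followed by moves in $\mathcal N$.

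Next place a copy $J_i$ of $J$ in each $B_i'$, and form in the same way
$$K_2=K_1\#J_0\#\cdots\#J_{N-1}.$$
Filling the new summands by disks gives decomposable concordances from $K_1$ to $K_2$. Let $C_j$ be the one that uses $D'$ for $J_j$ and $D$ for all the other summands. Then $g(C_j)=C_{j+1}$.

**Lemma 3.1.** *There is a $g$-invariant decomposable concordance $C'$ from $K_2$ to a hyperbolic Legendrian knot $K$, all of whose moves take place outside $\bigcup Z_i$.*

*Proof.* We work in $Q$ and denote images by bars. Add a small standard unknot $\bar u$ outside $\bar Z$. By Theorem 2.6(a), there is an arc $a$ from $\bar K_2$ to $\bar u$ such that the graph $\bar K_2\cup a\cup\bar u$ has excellent exterior $M'$.

The ball $\bar Z$ meets $\bar K_2$ in a trivial two-string tangle. So it can be shrunk, preserving the knot, to a small neighbourhood of an arc joining the two strings. By general position we may therefore isotope $a$ off $\bar Z$. We then approximate $a$ by a Legendrian arc.

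Let $\bar K_a$ be the result of surgery along $a$, and let $c$ be a small circle around the band. In the exterior $M$ of $\bar K_a\cup c$, the circle $c$ bounds a twice-punctured disk, and cutting along this disk gives $M'$. The two copies of the disk are pairs of pants in the genus two surface $\partial M'$. The rest of $\partial M'$ consists of three annuli, whose cores are meridians of $\bar K_2$, $a$ and $\bar u$.

These subsurfaces are incompressible in $\partial M'$, and hence in $M'$. By Theorem 2.6(b), $M$ is hyperbolic.

Stabilizing $a$ a total of $n$ times adds $n$ full twists to the band. This changes the exterior of $\bar K_a$ into a Dehn filling of $M$ along $c$, of slope $\pm1/n$. For large $n$ the filling is hyperbolic, by Thurston's Dehn surgery theorem.

Now lift the birth and the band to $S^3$. We get $N$ unknots, each joined to $K_2$ by one band, so the lift is a concordance. Its upper end $K$ has a complement that finitely covers a hyperbolic manifold. ∎

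### 3.3 The surfaces

Set
$$S_j=F\cup C_j\cup C'.$$
After rescaling, these are genus $N$ fillings of $K$ in $B^4$, and $g(S_j)=S_{j+1}$. Away from the origin they lie in $\mathbb R\times\mathcal N$. Write $P_j=P(S_j)\subset\mathcal A(K)$.

**Lemma 3.2.** *The submodules $P_0,\dots,P_{N-1}$ are distinct, and $g_*P_j=P_{j+1}$.*

*Proof.* The surface $F\cup C_j$ is the boundary connected sum of $F$ with $N$ disks. Its kernel is therefore the direct sum of the kernels of the pieces. The part lying in $\mathcal A(J_i)$ is $P(D')$ if $i=j$, and $P(D)$ otherwise.

By (J), the kernels $P(F\cup C_j)$ are distinct. Since $C'$ is ribbon, Lemma 2.3 shows that the $P_j$ are distinct. The second claim follows from $g(S_j)=S_{j+1}$. ∎

## 4. The effect of a zigzag on the Legendrian invariant

Fix a basepoint on an arc of $O$ that is untouched by the construction. We obtain $N$ elements of one vector space,
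$$x_j=\widehat{\mathfrak L}(\zeta_j,K)\in\widehat{HFK}(-S^3,K).$$
The aim of this section is the following.

**Proposition 4.1.** *The classes $x_0,\dots,x_{N-1}$ are distinct.*

We first treat $K_1$, by applying the argument of [OSt, Section 5] to each of its summands. For $0\le k\le N$, let $Y_k$ be the result of $(-3)$-surgery on $U_0',\dots,U'_{k-1}$. Thus $Y_0=S^3$, and $Y_N$ is a connected sum of $N$ copies of $L(3,1)$.

By (3.2), these are Legendrian surgeries for every $\zeta_j$. They give Stein fillable contact structures $\zeta_j^k$ on $Y_k$.

The knot $K_1$ has a Seifert surface of genus $N$ disjoint from all the $U_i'$. So in each $Y_k$ it is null-homologous, with $tb=2N-1$ and $rot=0$. By Theorem 2.4(a), the class
$$y_j^k=\widehat{\mathfrak L}(\zeta_j^k,K_1)\in\widehat{HFK}(-Y_k,K_1)$$
has Alexander grading $N$.

**Lemma 4.2.** *The classes $y_0^N,\dots,y_{N-1}^N$ are distinct.*

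*Proof.* Since $K_1$ has genus at most $N$, the group $HFK^-(-Y_N,K_1)$ vanishes in Alexander gradings above $N$. The reduction $HFK^-\to\widehat{HFK}$ is therefore injective in grading $N$. By Theorem 2.4(a), each $y_j^N$ is nonzero.

The class $c_1(\zeta_j^N)$ is Poincaré dual to
$$\sum_i rot(U_i')\,\mu_i\in H_1(Y_N)=(\mathbb Z/3)^N,$$
where $\mu_i$ is the meridian of $U_i'$. By (3.2), these elements are distinct for distinct $j$. Hence the nonzero classes $y_j^N$ lie in different $\mathrm{Spin}^c$ summands. ∎

Contact $(+1)$-surgery on a Legendrian push-off of $U'_k$ cancels the Legendrian surgery on $U'_k$. As a framed knot, this push-off does not depend on $j$. So Theorem 2.4(b) gives a single map
$$f_k\colon\widehat{HFK}(-Y_{k+1},K_1)\to\widehat{HFK}(-Y_k,K_1)$$
with $f_k(y_j^{k+1})=y_j^k$ for all $j$.

**Lemma 4.3.** *The map $f_k$ is an isomorphism in Alexander grading $N$.*

*Proof.* The third term in the exact triangle of $f_k$ is $\widehat{HFK}(-Y',K_1)$. Here $Y'$ is obtained from $Y_k$ by $(-2)$-surgery on $U_k'$, that is, by surgery with the contact framing.

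The contact-framed longitudes of $V_k$ and $U_k'$ cobound an annulus. In $Y'$, this annulus and a meridian disk of the surgery torus form a disk outside $V_k$, bounded by the longitude of $V_k$. By (W), the summand $E_k$ is unknotted in $Y'$.

Therefore $K_1\subset Y'$ has genus at most $N-1$, and the third term vanishes in Alexander grading $N$. ∎

*Proof of Proposition 4.1.* By Lemmas 4.2 and 4.3, the classes $y_j^0=\widehat{\mathfrak L}(\zeta_j,K_1)$ are distinct.

The concordance $C_0\cup C'$ from $K_1$ to $K$ is decomposable for every $\zeta_j$, because its moves take place in $\mathcal N$. Fix a decoration of it by two parallel arcs. By Theorem 2.4(c), the induced map sends $x_j$ to $y_j^0$ for every $j$. Hence the $x_j$ are distinct. ∎

## 5. The action of the mapping class group

The finite cyclic group $G=G(K)$ acts on the set of submodules of $\mathcal A(K)$, and on the $\sigma$-fixed part of $\widehat{HFK}(-S^3,K)$. Let $G_0\subset G$ be the stabilizer of $x_0$.

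**Lemma 5.1.** *If $h\in G_0$ and $h_*P_i=P_j$, then $i=j$.*

*Proof.* By (3.1) and naturality, $g\cdot x_0=x_1$. Proposition 4.1 then shows that $g\notin G_0$. In particular, $g$ has order $N$ in $G$. It generates the only subgroup of $G$ of that order, so $r=|G_0|$ is prime to $N$.

Since $h$ commutes with $g$, Lemma 3.2 gives $h_*P_k=P_{k+j-i}$ for all $k$. Therefore
$$P_i=h_*^rP_i=P_{i+r(j-i)}.$$
The $P_k$ are distinct, so $N$ divides $r(j-i)$. Hence $i=j$. ∎

*Proof of Theorem 1.1.* Apply $\mathrm{id}\times\varphi_0$ to the surfaces $S_j$. Since $\varphi_0^*\alpha=\alpha$ on $\mathcal N$, the images are Lagrangian fillings of the Legendrian knot $\Lambda=\varphi_0(K)\subset(S^3,\xi)$. Perturb them to symplectic surfaces $\Sigma_j$, all bounded by the positive transverse push-off $T$ of $\Lambda$.

Extend $\varphi_0$ over $B^4$ using its isotopy to the identity, which is supported in $Z_0$. Together with the perturbation, this identifies $(B^4,S_j)$ with $(B^4,\Sigma_j)$. The identification of the boundary $(S^3,K)$ with $(S^3,T)$ is the same for all $j$, and it takes $x_0$ to $\widehat{\mathfrak L}(\xi,\Lambda)$.

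Each $\Sigma_j$ is smoothly isotopic to $S_j=g^j(S_0)$. Since $g$ lies in the connected group $U(2)$, all the $\Sigma_j$ are smoothly isotopic.

Suppose that $\Sigma_i$ and $\Sigma_j$ are t-isotopic. Lemma 2.2 gives a diffeomorphism of $B^4$ which takes $\Sigma_i$ to $\Sigma_j$, and whose restriction to $S^3$ is a contactomorphism preserving $T$. Let $h\in G$ be the class of this restriction.

By Lemma 2.5, $h$ lies in $G_0$. Because $h$ extends to a diffeomorphism taking one surface to the other, $h_*P_i=P_j$. Lemma 5.1 now gives $i=j$.

Finally, use Theorem 2.1 to replace each $\Sigma_j$ by a t-isotopic complex curve. ∎

## 6. An infinite family

### 6.1 Invariant annuli

The quotient map of the circle action $(z,w)\mapsto(e^{it}z,e^{-it}w)$ is
$$\pi(z,w)=(2zw,\;|z|^2-|w|^2)\in\mathbb C\times\mathbb R .$$
It takes $B^4$ to $B^3$ and $S^3$ to $S^2$, and it is a circle bundle away from the origin. Write $(x,y,h)$ for the coordinates on $B^3$.

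The height $h$ is a moment map for the action. The fibres over the equator $\Gamma\subset S^2$ are Legendrian, and all other fibres in $S^3$ are transverse.

Call an arc in $B^3\setminus0$ *monotone* if it runs from the southern to the northern hemisphere and $dh\neq0$ along it. The preimage of a monotone arc is a symplectic annulus with positively transverse boundary.

Let $\tau_0$ consist of the four vertical segments in $B^3$ given by $y=0$ and $x=-\frac45,-\frac15,\frac15,\frac45$. Number them in this order, and call their top and bottom endpoints $t_i$ and $b_i$. Put $L=\pi^{-1}(\partial\tau_0)$.

The plane $x+\frac12h=\frac1{20}$ cuts out a disk $\Delta\subset B^3$. This disk misses the origin and strands 1 and 4, and it meets strands 2 and 3 once each. Its boundary $\delta$ separates
$$\{t_1,b_1,b_2,b_3\}\quad\text{from}\quad\{t_2,t_3,t_4,b_4\}.$$

Let $\theta$ be the full twist of $B^3$ along $\Delta$, supported in a thin slab. Over the cap of $B^3$ that contains the slab and misses the origin, the bundle $\pi$ is trivial. So $\theta$ lifts to a diffeomorphism $\Theta$ of $B^4$. Rotating the cap shows that $\Theta$ is isotopic to the identity.

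The restriction $f=\Theta|_{S^3}$ is a twist along the torus $\mathbb T=\pi^{-1}(\delta)$, covering the Dehn twist $T_\delta$. Let $v$ be the twist along $\mathbb T$ in the fibre direction. Together, $f$ and $v$ generate the mapping class group of a collar of $\mathbb T$ relative to its boundary.

The tangle $\theta^k(\tau_0)$ is obtained from $\tau_0$ by inserting $k$ full twists in strands 2 and 3. It is therefore isotopic, relative to a collar of $S^2$, to a monotone tangle $\tau_k$. A generic such isotopy misses the origin, so it lifts to $B^4$.

Let $W_\pm$ be the two sides of $\mathbb T$ in the exterior of $L$, with the collar of $\mathbb T$ removed. By Theorem 2.6(a), there are knots $\gamma_\pm\subset W_\pm$ with hyperbolic exteriors $M_\pm\subset W_\pm$. Make them Legendrian.

Let $R_\pm$ be thin annuli tangent to $\xi$ along $\gamma_\pm$, with their interiors pushed slightly into $B^4$. They are symplectic, with transverse boundary, and they miss all the surfaces and isotopies above. Set
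$$A_k=\pi^{-1}(\tau_k)\cup R_+\cup R_- .$$
These symplectic surfaces have a common boundary $L'=L\cup\partial R_+\cup\partial R_-$. Each $A_k$ is isotopic to $\Theta^k(A_0)$, so they are all smoothly isotopic.

### 6.2 Distinguishing the surfaces

The JSJ pieces of the exterior of $L'$ are $M_+$, $M_-$, and two copies of the product of a pair of pants with a circle. The mapping class groups of $M_\pm$ are finite. Hence the mapping class group of $(S^3,L')$ has a finite-index subgroup $\mathcal G$ whose elements preserve every component of $L'$ and can be represented by maps that are the identity on $M_+\cup M_-$.

A diffeomorphism of a solid torus relative to its boundary is isotopic to the identity. If it preserves the core, the isotopy can be chosen to preserve the core as well. So, after forgetting $\partial R_\pm$, every element of $\mathcal G$ is isotopic to some $f^av^b$ as a diffeomorphism of $(S^3,L)$.

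**Lemma 6.1.** *If an element of $\mathcal G$ is represented by a contactomorphism, then $a=0$.*

*Proof.* Take the double cover of $S^3$ branched along the four fibres over $t_1,b_1,t_4,b_4$. It is the pull-back of $\pi\colon S^3\to S^2$ under the double cover $T^2\to S^2$ branched at these four points.

Its contact structure is circle-invariant. The dividing set, over which the fibres are Legendrian, is the preimage $\tilde\Gamma$ of the equator. It consists of two parallel essential curves.

The preimage of $\delta$ also consists of two parallel essential curves. Their slope differs from that of $\tilde\Gamma$, since $\delta$ and $\Gamma$ partition the four points differently.

The contactomorphism lifts, and its lift preserves the isotopy class of the contact structure on the cover. So the same holds for a lift of $f^av^b$. We may take this lift to be a bundle map covering $T_{\tilde\delta}^{2a}$, where $\tilde\delta$ is one lift of $\delta$.

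By Giroux's theorem [Gi], invariant contact structures on a circle bundle whose dividing sets are non-empty and have no contractible components are isotopic only if their dividing sets are isotopic. Thus $T_{\tilde\delta}^{2a}(\tilde\Gamma)$ is isotopic to $\tilde\Gamma$, which forces $a=0$. ∎

**Lemma 6.2.** *Suppose that a diffeomorphism $H$ of $B^4$ takes $A_k$ to $A_l$, and that $H|_{S^3}$ represents an element of $\mathcal G$ with $a=0$. Then $k=l$.*

*Proof.* Let $\tau_k'$ consist of strands 2 and 3 of $\tau_k$. Then $H$ takes $\pi^{-1}(\tau_k')$ to $\pi^{-1}(\tau_l')$.

The tangle $\tau'_k$ is trivial. So, up to isotopy, exactly one essential curve $m_k$ in the four-punctured sphere $S^2\setminus\partial\tau'_k$ bounds a disk in $B^3\setminus\tau_k'$. We have $m_k=T_\delta^k(m_0)$. These curves are pairwise non-isotopic, because $m_0$ meets $\delta$ essentially.

Choose a disk for $m_k$ that misses the origin, and lift it to $B^4$. Apply $H$, and project back by $\pi$. Since $H|_{S^3}$ is isotopic to $v^b$, which covers the identity of $S^2$, we find that $m_k$ is null-homotopic in $B^3\setminus\tau_l'$.

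By Dehn's lemma, $m_k$ bounds a disk there. Hence $m_k$ is isotopic to $m_l$, and $k=l$. ∎

*Proof of Theorem 1.2.* Suppose that infinitely many $A_k$ are t-isotopic to one surface $A_n$. For each of them, Lemma 2.2 gives a diffeomorphism $H_k$ of $B^4$ which takes $A_n$ to $A_k$ and is a contactomorphism on $S^3$.

Since $\mathcal G$ has finite index, there are $k\neq l$ for which the restriction of $H_lH_k^{-1}$ to $S^3$ represents an element of $\mathcal G$. This contradicts Lemmas 6.1 and 6.2.

The smoothly isotopic surfaces $A_k$ therefore fall into infinitely many t-isotopy classes. By Theorem 2.1, each class contains a complex curve. ∎

## References

[AR] S. Akbulut and D. Ruberman, *Absolutely exotic compact 4-manifolds*, Comment. Math. Helv. 91 (2016).

[BO] M. Boileau and S. Orevkov, *Quasipositivité d'une courbe analytique dans une boule pseudo-convexe*, C. R. Acad. Sci. Paris 332 (2001).

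[BST] F. Bourgeois, J. Sabloff and L. Traynor, *Lagrangian cobordisms via generating families: construction and geography*, Algebr. Geom. Topol. 15 (2015).

[BVHM] R. İ. Baykur and J. Van Horn-Morris, *Fillings of genus-1 open books and 4-braids*, Int. Math. Res. Not. (2018).

[CET] J. Conway, J. Etnyre and B. Tosun, *Symplectic fillings, contact surgeries, and Lagrangian disks*, Int. Math. Res. Not. (2021).

[CG] R. Casals and H. Gao, *Infinitely many Lagrangian fillings*, Ann. of Math. 195 (2022).

[CGHS] C. Cao, N. Gallup, K. Hayden and J. Sabloff, *Topologically distinct Lagrangian and symplectic fillings*, Math. Res. Lett. 21 (2014).

[DR] G. Dimitroglou Rizell, *Legendrian ambient surgery and Legendrian contact homology*, J. Symplectic Geom. 14 (2016).

[EFM] J. Epstein, D. Fuchs and M. Meyer, *Chekanov–Eliashberg invariants and transverse approximations of Legendrian knots*, Pacific J. Math. 201 (2001).

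[EHK] T. Ekholm, K. Honda and T. Kálmán, *Legendrian knots and exact Lagrangian cobordisms*, J. Eur. Math. Soc. 18 (2016).

[Ek] T. Ekholm, *Non-loose Legendrian spheres with trivial contact homology DGA*, J. Topol. 9 (2016).

[Gi] E. Giroux, *Structures de contact sur les variétés fibrées en cercles au-dessus d'une surface*, Comment. Math. Helv. 76 (2001).

[GJ] M. Golla and A. Juhász, *Functoriality of the EH class and the LOSS invariant under Lagrangian concordances*, Algebr. Geom. Topol. 19 (2019).

[Ha] K. Hayden, *Corks, covers, and complex curves*, preprint (2021).

[Ii] N. Iida, *Stein structures not determined by the contact boundary*, arXiv:2608.09361.

[JTZ] A. Juhász, D. Thurston and I. Zemke, *Naturality and mapping class groups in Heegaard Floer homology*, Mem. Amer. Math. Soc. 273 (2021).

[Ju] A. Juhász, *Cobordisms of sutured manifolds and the functoriality of link Floer homology*, Adv. Math. 299 (2016).

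[K3] R. İ. Baykur, R. Kirby and D. Ruberman (eds.), *K3: A New Problem List in Low-Dimensional Topology*.

[KS] K. Kodama and M. Sakuma, *Symmetry groups of prime knots up to 10 crossings*, in Knots 90, de Gruyter (1992).

[LOSS] P. Lisca, P. Ozsváth, A. Stipsicz and Z. Szabó, *Heegaard Floer invariants of Legendrian knots in contact three-manifolds*, J. Eur. Math. Soc. 11 (2009).

[MP] A. N. Miller and M. Powell, *Stabilization distance between surfaces*, Enseign. Math. 65 (2019).

[My] R. Myers, *Excellent 1-manifolds in compact 3-manifolds*, Math. Proc. Cambridge Philos. Soc. 114 (1993).

[OSt] P. Ozsváth and A. Stipsicz, *Contact surgeries and the transverse invariant in knot Floer homology*, J. Inst. Math. Jussieu 9 (2010).

[OSz] P. Ozsváth and Z. Szabó, *Holomorphic disks and knot invariants*, Adv. Math. 186 (2004).

[Ru] L. Rudolph, *Algebraic functions and closed braids*, Topology 22 (1983).
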